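\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sm}{\mathbf{Sm}/k}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Homotopy invariance of cohomology with weak transfers]{A short proof of homotopy invariance of cohomology for presheaves with oriented weak transfers}
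\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ross's theorem that a homotopy invariant presheaf with oriented weak transfers has homotopy invariant Nisnevich cohomology, equal to its Zariski cohomology. The proof is valid over every infinite field. Transfers are used only in degrees $0$ and $1$, along explicit finite morphisms. The higher degrees follow from an induction on dimension, carried out on the projective line over a henselian local scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's theory of motives rests on the fact that, over a perfect field, a homotopy invariant presheaf with transfers has homotopy invariant cohomology, which can be computed in either the Zariski or the Nisnevich topology \cite{V}. Ross \cite[Thm.~1.1]{Ross} showed that in characteristic zero it is enough to have transfers along certain finite morphisms between smooth affine schemes. We give a new proof of his theorem, which needs only that the field be infinite.

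\begin{theorem}[\ref{def}, \ref{ZarNis}, \ref{main}]\label{intro}
Let $k$ be an infinite field, for instance a field of characteristic zero. Let $\F$ be a homotopy invariant presheaf of abelian groups on $\Sm$ with oriented weak transfers for affine varieties. For all $X\in\Sm$ and $n\geq0$, the canonical maps
\[
H^n_{\Zar}(X,\F_{\Zar})\longrightarrow H^n_{\Nis}(X,\F_{\Nis})\longrightarrow H^n_{\Nis}(X\times\A^1,\F_{\Nis})
\]
are isomorphisms.
\end{theorem}

The proofs in \cite{V}, \cite[Lects.~21--24]{MVW} and \cite{Ross} share one plan. Homotopies of correspondences are constructed to prove semilocal injectivity, a Mayer--Vietoris sequence on the affine line, and \'etale excision. Sections with poles along a smooth divisor are then described by the contraction $\F_{-1}$. Finally the cohomology presheaves are given transfers, and one argues by induction on the cohomological degree. With weak transfers, each correspondence and each homotopy must also be made smooth, for which Ross uses a Bertini theorem.

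Our proof has three steps.
\begin{enumerate}
\item The transfer along a single finite morphism, given by the formula \eqref{Phi}, writes a section with poles along a divisor as a principal part plus a regular part (Theorem \ref{parts}). This gives local injectivity and all that we need about $H^1$.
\item The transfer along the universal root of a monic polynomial shows that $\F_{\Nis}$ is homotopy invariant (Proposition \ref{sheafHI}). It follows that $\F_{\Zar}=\F_{\Nis}$.
\item Suppose that local schemes of dimension at most $d$ have no higher cohomology. Then $H^n(\PP^1_S,\F_{\Nis})=0$ for $n\geq2$ and $S$ henselian local of dimension at most $d$. The reason is that the generic point of the closed fiber of a smooth $S$-curve has a local ring of dimension only $\dim S$. Gabber's effacement argument then shows that local schemes of dimension $d+1$ have no higher cohomology (Section \ref{cohomology}). This step uses no transfers.
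\end{enumerate}

Thus we need no relative Picard groups, no Mayer--Vietoris sequence for $\F$, no contractions or purity, and no transfers on cohomology. The schemes along which we transfer are smooth by construction, so there is no Bertini argument either. Apart from standard facts about schemes and the Nisnevich topology, the only result we quote is Gabber's presentation lemma, a purely geometric statement. Earlier work and the sources of our ideas are discussed in Subsection \ref{context}.

\section{Weak transfers and their sheafification}

\subsection{Definition and conventions}
Throughout, $k$ is an infinite field and $\Sm$ is the category of smooth separated $k$-schemes of finite type. Presheaves take values in abelian groups and send finite disjoint unions to direct sums. A presheaf $\F$ is \emph{homotopy invariant} if $\F(X)\to\F(X\times\A^1)$ is bijective for all $X\in\Sm$.

Call $f:X\to Y$ \emph{admissible} if it is a finite, flat, generically \'etale morphism of affine schemes in $\Sm$. An \emph{$N$-trivial embedding} of $f$ is a closed $Y$-embedding $X\hookrightarrow Y\times\A^r$ with trivial normal bundle.

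\begin{definition}\label{def}
A presheaf $\F$ has \emph{weak transfers} (for affine varieties) if for each admissible $f:X\to Y$, each $N$-trivial embedding of $f$, and each trivialization of its normal bundle, there is given a homomorphism $f_*:\F(X)\to\F(Y)$, subject to the following conditions.
\begin{enumerate}
\item[(T1)] If $X=X_1\amalg X_2$, then $f_*a=(f|_{X_1})_*(a|_{X_1})+(f|_{X_2})_*(a|_{X_2})$.
\item[(T2)] If $f$ is an isomorphism, then $f_*=(f^{-1})^*$.
\item[(T3)] The map $f_*$ commutes with base change along smooth morphisms $Y'\to Y$ with $Y'$ affine.
\end{enumerate}
In (T1) and (T3) one uses the induced embeddings and trivializations. The transfers are \emph{oriented} if they do not depend on the trivialization.
\end{definition}

\begin{remark}
These are conditions (1), (2) and (4) of \cite[Defn.~2.1]{Ross}. Ross also requires compatibility with restriction to smooth divisors and with the addition of irrelevant summands. We use neither, so Theorem \ref{intro} contains his theorem.
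\end{remark}

A noetherian scheme is \emph{essentially smooth} if it is a cofiltered limit of objects of $\Sm$ along affine \'etale morphisms. Presheaves are extended to such schemes by taking colimits. We write $X_x=\spec\OO_{X,x}$. An \emph{\'etale neighborhood} of a closed subscheme $Z\subset X$ is an \'etale morphism $e:Y\to X$ such that $e^{-1}(Z)\to Z$ is an isomorphism; we then regard $Z$ as a subscheme of $Y$ too.

Cohomology is Nisnevich cohomology unless marked otherwise. We use the following general properties, valid for arbitrary abelian sheaves; see \cite[\S1]{Nis} and \cite[\S3.1]{MV}. Cohomology commutes with the limits just described. It vanishes above the Krull dimension, and in all positive degrees on a henselian local scheme. It satisfies \emph{excision}: $H^n_Z(X,-)\cong H^n_Z(Y,-)$ for an \'etale neighborhood $Y$ of $Z\subset X$.

\subsection{Sheafification}

\begin{lemma}\label{sheafify}
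If $\F$ has (oriented) weak transfers, then so does $\F_{\Nis}$, compatibly with the map $\F\to\F_{\Nis}$.
\end{lemma}

\begin{proof}
Fix an admissible $f:X\to Y$ with an embedding and a trivialization. On affine \'etale $Y$-schemes $U$, consider the map of presheaves
\[
\F(X\times_YU)\longrightarrow\F_{\Nis}(X\times_YU).
\]
It is bijective on Nisnevich stalks, because a scheme finite over a henselian local scheme is a finite disjoint union of henselian local schemes. Its target is a sheaf, hence is the sheafification of its source. By (T3) the transfers $\F(X\times_YU)\to\F(U)$ form a map of presheaves. Sheafifying this map defines $f_*$ on $\F_{\Nis}$.

Each axiom is an identity which can be checked on a Nisnevich cover of $Y$. On a suitable cover a given section of $\F_{\Nis}(X)$ lifts to $\F$, and there the identity holds by assumption.
\end{proof}

\subsection{Context}\label{context}
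Voevodsky's theorem was extended to framed transfers by Garkusha and Panin \cite{GP}. Bachmann and Elmanto \cite[\S5]{BE} give another account of the framed case, which goes through transfers on cohomology and a moving lemma. Morel proved that, over a perfect field, homotopy invariance of $H^0$ and $H^1$ of an abelian sheaf implies that of all $H^n$ \cite[Thm.~5.46]{Morel}. His proof constructs transfers on contractions and the Rost--Schmid complex; see \cite{Ayoub}, \cite{Bachmann}. We use none of these results.

The closest antecedent of our third step is the work of Druzhinin \cite{Dr}, who removed the perfectness hypothesis for framed presheaves. He also works over a henselian local base and first treats classes whose support is finite over it. He takes \'etale excision as an input, and deals with infinity by constructing compactified homotopies of framed correspondences. Our induction on dimension makes such a construction unnecessary.

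Several ingredients are borrowed. Proposition \ref{efface} is Gabber's effacement argument, and the property (P) used there is a form of the axiom on the projective line of Colliot-Th\'el\`ene, Hoobler and Kahn \cite{CHK}. Theorem \ref{parts} is a version of Voevodsky's injectivity theorem and of the surjective half of his \'etale excision. The device of splitting off a diagonal, used in its proof, appears in \cite{V}, \cite{OP} and \cite{Ross}. The stabilization of $H^1$ in Lemma \ref{model} is the classical argument for contracting components of a relative curve; compare \cite[\S6.7]{BLR}. Forcing finiteness by adding a high power, as in Lemma \ref{finite}, goes back to Nagata's proof of Noether normalization and is also used in \cite{OP}. Lemma \ref{sheafify} and the kernel-and-cokernel argument for Theorem \ref{ZarNis} have counterparts in \cite{MVW} and \cite{Ross}.

\section{Presheaves with weak transfers near a finite divisor}

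\subsection{The main idea}
Until Subsection \ref{generic} we fix the following data:
\begin{itemize}
\item an irreducible affine $V\in\Sm$ with $\Omega^1_{V/k}$ trivial;
\item an effective Cartier divisor $Z\subset\A^1_V$, finite over $V$;
\item an affine \'etale neighborhood $e:Y\to\A^1_V$ of $Z$, on which $Z$ is principal.
\end{itemize}
We want to move sections from $Y-Z$ to $\A^1_V-Z$. There is no transfer along $e$, since $e$ is not finite. However, after shrinking $Y$ and adding one variable, we can make $e$ the first component of a finite morphism, restricted to a hyperplane. Homotopy invariance then disposes of the extra variable.

\subsection{Constructing the finite morphism}

\begin{lemma}\label{model}
After replacing $Y$ by an affine open neighborhood of $Z$, there is a finite $V$-morphism $\phi:Y\to\A^1_V$ whose zero scheme is $mZ$ for some $m\geq1$.
\end{lemma}

\begin{proof}
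Let $w\in\OO(Y)$ be an equation of $Z$. Embed $Y$ as an open subscheme of a projective $V$-scheme $\overline Y$, and let $\J$ be the ideal sheaf of $\overline Y-Y$. Being finite over $V$, the divisor $Z$ is closed in $\overline Y$, so it is a Cartier divisor there. For $m\geq1$ we have exact sequences
\[
0\to\J((m-1)Z)\to\J(mZ)\to\OO_Z\cdot w^{-m}\to0.
\]
Since $Z$ is affine, the maps $H^1(\overline Y,\J((m-1)Z))\to H^1(\overline Y,\J(mZ))$ of coherent cohomology groups are surjective. As $H^1(\overline Y,\J)$ is a noetherian $\OO(V)$-module, they are bijective for large $m$. For such $m$, the element $w^{-m}$ lifts to a global section $g$ of $\J(mZ)$. On $Y$ we have $g=u/w^m$, with $u\in\OO(Y)$ equal to $1$ on $Z$.

The sections $1$ and $g$ generate $\OO(mZ)$, so $1/g$ is a proper morphism $\overline Y\to\PP^1_V$. Since $g$ vanishes on $\overline Y-Y$, the preimage of $\A^1_V$ is the affine scheme $Y[1/u]$. The induced morphism $\phi=w^m/u:Y[1/u]\to\A^1_V$ is proper and affine, hence finite.
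\end{proof}

Shrink $Y$ accordingly. Let $t\in\OO(Y)$ be the pullback under $e$ of the coordinate of $\A^1_V$. Put $M=Y\times\A^1$, with coordinate $\nu$ on the second factor. For $N\geq2$ define a $V$-morphism
\begin{equation}\label{Phi}
\Phi=(s,\mu):M\longrightarrow\A^1_V\times\A^1,\qquad s=t+\nu\phi^N,\quad\mu=\nu-\phi.
\end{equation}
Note that $s$ restricts to $e$ on $Y\times0$.

\begin{lemma}\label{finite}
The morphism $\Phi$ restricts to the identity of $Z\times\A^1$ and is \'etale along this subscheme. For large $N$ it is admissible and has an $N$-trivial embedding.
\end{lemma}

\begin{proof}
On $Z\times\A^1$ we have $\phi=0$. Hence $(s,\mu)=(t,\nu)$ there, and $ds\wedge d\mu=dt\wedge d\nu$ in the restriction of $\Omega^2_{M/V}$. This proves the first assertion.

Put $A=\OO(V)$. Choose an integral equation
\[
t^r+c_1(\phi)t^{r-1}+\dots+c_r(\phi)=0,
\]
where the $c_i$ are polynomials over $A$, and let $N\geq\deg c_i$ for all $i$. Substituting $t=s-\mu\phi^N-\phi^{N+1}$ gives an equation for $\phi$ over $A[s,\mu]$ with leading term $\pm\phi^{r(N+1)}$. Since $\OO(M)$ is finite over $A[\phi,\nu]=A[\phi,\mu]$, it follows that $\Phi$ is finite.

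A finite morphism between smooth schemes of the same pure dimension is flat. For reasons of dimension, $\phi$ maps every component of $Y$ onto $\A^1_V$. So every component of $M$ meets $Z\times\A^1$, and $\Phi$ is generically \'etale. Its source and target have trivial cotangent bundles, so Lemma \ref{normal} provides the embedding.
\end{proof}

\subsection{Principal parts}

\begin{theorem}\label{parts}
Let $\F$ be a homotopy invariant presheaf with weak transfers. There is an open neighborhood $Y_0\subset Y$ of $Z$ with the following properties.
\begin{enumerate}
\item For every $a\in\F(Y-Z)$ there are $a^-\in\F(\A^1_V-Z)$ and $a^+\in\F(Y_0)$ such that $a=e^*a^-+a^+$ on $Y_0-Z$.
\item Suppose $\A^1_V-Z\to V$ has a section. If $a\in\F(Y)$ vanishes on $Y-Z$, then it vanishes on $Y_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Phi$ as in Lemma \ref{finite}, and fix an embedding and a trivialization. All transfers below use the data induced by these. By Lemma \ref{nbhd} there is an affine open $U\subset M$ containing $Z\times\A^1$ such that $\Phi|_U$ is an \'etale neighborhood of $Z\times\A^1$. Put $Y_0=U\cap(Y\times0)$.

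Since $\Phi$ is separated and is \'etale on $U$, the graph $\Delta$ of the inclusion $U\subset M$ is open and closed in the fiber product. Write
\[
U\times_{\A^1_V\times\A^1}M=\Delta\amalg R.
\]
By the choice of $U$, the preimage of $Z\times\A^1$ under the second projection lies in $\Delta$. So the two projections give an admissible morphism $\rho:R\to U$ and a morphism $q:R\to Y-Z$.

Let $W$ be either $\A^1_V-Z$ or $\A^1_V$; both are affine. Let $a\in\F(e^{-1}W)$. Because $\Phi$ is the identity on $Z\times\A^1$, the open set $M_W=\Phi^{-1}(W\times\A^1)$ projects into $e^{-1}W$. Pull $a$ back to $M_W$ and transfer it along $\Phi$. We obtain an element
\[
a^-\in\F(W\times\A^1)=\F(W).
\]
Now make the \'etale base change $U\cap M_W\to W\times\A^1$. Axioms (T1)--(T3) give
\[
s^*a^-=\mathrm{pr}_Y^*a+\rho_*q^*(a|_{Y-Z})\qquad\text{on }U\cap M_W.
\]
The last term is defined on all of $U$; let $-a^+$ be its restriction to $Y_0$. Setting $\nu=0$, we find
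\[
a=e^*a^-+a^+\qquad\text{on }Y_0\cap e^{-1}W.
\]

For $W=\A^1_V-Z$ this is (1). For (2) take $W=\A^1_V$. Since $a|_{Y-Z}=0$, we have $a^+=0$, and $a^-$ vanishes on $\A^1_V-Z$ by (T3). But $a^-$ is pulled back from $V$, so restricting it to the given section shows that $a^-=0$.
\end{proof}

\subsection{Generic vanishing implies local vanishing}\label{generic}

\begin{lemma}[Gabber's presentation lemma]\label{gabber}
Let $X\in\Sm$ be affine and irreducible, let $Z\subset X$ be a principal effective divisor, and let $x\in Z$. After replacing $X$ by an open neighborhood of $x$, and $Z$ by its trace, there are an open subscheme $V$ of an affine space and a morphism $e:X\to\A^1_V$ such that:
\begin{enumerate}
\item $e$ embeds $Z$ as a closed subscheme of $\A^1_V$ which is finite over $V$, and $e$ is an \'etale neighborhood of this subscheme;
\item $X$ and $V$ are affine, and $Z$ misses the constant section $c_V$ for some $c\in k$;
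\item the image $v\in V$ of $x$ satisfies $\dim V_v=\dim X_x-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is \cite[Thm.~3.1.1]{CHK}, applied at a closed specialization of $x$. The fiber $Z_v$ is finite. So it lies in an affine open subset $X'$ of the quasi-affine scheme $X$, and it misses some $c\in k$. The images of $Z-X'$ and $Z\cap c_V$ in $V$ are closed and do not contain $v$. Replace $V$ by an affine neighborhood of $v$ avoiding them, and $X$ by the preimage of this neighborhood in $X'$. This gives (2). Finally, (3) holds because $e$ is \'etale and $e(x)$ is a closed point of the fiber $\A^1_v$.
\end{proof}

\begin{corollary}\label{inj}
Let $\F$ be a homotopy invariant presheaf with weak transfers, and let $X\in\Sm$.
\begin{enumerate}
\item An element of $\F(X)$ which vanishes at the generic points of $X$ vanishes Zariski locally.
\item For every dense open $U\subset X$, the map $\F_{\Nis}(X)\to\F_{\Nis}(U)$ is injective.
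\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume that $X$ is affine and irreducible and that the element vanishes off a principal divisor $Z$. At a point of $Z$, apply Lemma \ref{gabber} and Theorem \ref{parts}(2).

(2) An element of the kernel lifts to $\F(X')$ for some Nisnevich cover $X'\to X$. Fields are henselian, so $\F$ and $\F_{\Nis}$ agree at the generic points of $X'$. The lift therefore vanishes at these points, and by (1) it vanishes locally.
\end{proof}

\section{Homotopy invariance of the associated sheaf}

From now on $\F$ is a homotopy invariant presheaf with oriented weak transfers, and $\G=\F_{\Nis}$. By Lemma \ref{sheafify}, $\G$ has oriented weak transfers. The next proof is the only place where the orientation is needed.

\begin{proposition}\label{sheafHI}
The sheaf $\G$ is homotopy invariant.
\end{proposition}

\begin{proof}
Let $V\in\Sm$ be irreducible and let $a\in\G(\A^1_V)$. We must show that $a$ is the pullback of its restriction to the zero section. By Corollary \ref{inj}(2) we may shrink $V$. The section $a$ lifts to $\F$ on a dense open subset of $\A^1_V$. So we may assume that $V$ is affine and that $a$ lifts to $\F$ on $\{f\neq0\}$, where $f\in\OO(V)[t]$ is monic of degree $n\geq1$.

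For $m\geq1$, let $P_m\cong\A^m_V$ be the $V$-scheme of monic polynomials of degree $m$, and let
\[
D_m=\{(p,t):p(t)=0\}\subset P_m\times\A^1.
\]
Solving for the constant coefficient shows that $D_m\cong\A^m_V$. The projection $D_m\to P_m$ is finite and flat, and it is \'etale where $t$ is a simple root of $p$. The equation $p(t)$ trivializes the normal bundle. Let $h_m\in\G(P_m)$ be the transfer of the pullback of $a$ along $t:D_m\to\A^1_V$. We write pullbacks as substitutions, so that $h_m(p)$ may be thought of as the sum of the values of $a$ at the roots of $p$. With $\lambda$ the coordinate on $\A^1$, we claim that
\begin{align}
h_{n+1}\bigl((t-\lambda)p\bigr)&=a(\lambda)+h_n(p)&&\text{in }\G(P_n\times\A^1),\label{add}\\
h_{n+1}(q-\lambda f)&=h_{n+1}(q)&&\text{in }\G(P_{n+1}\times\A^1).\label{trans}
\end{align}
By Corollary \ref{inj}(2), it suffices to check each identity on a dense open subset.

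For \eqref{add} we use $U=\{p(\lambda)\neq0\}$. The map $(p,\lambda)\mapsto((t-\lambda)p,\lambda)$ identifies $P_n\times\A^1$ with $D_{n+1}$, and $U$ with the locus of simple roots. So $U\to P_{n+1}$ is \'etale. The base change of $D_{n+1}$ to $U$ is the disjoint union of $\{t=\lambda\}$ and $\{p(t)=0\}$ in $U\times\A^1$. The first piece contributes $a(\lambda)$, by (T2). The second is the base change of $D_n$ along the smooth morphism $U\to P_n$, with the same embedding and with the trivialization changed by the unit $t-\lambda$. By orientation and (T3), it contributes $h_n(p)$.

For \eqref{trans} we use $Q\times\A^1$, where $Q\subset P_{n+1}$ is the affine open set on which the resultant of $q$ and $f$ is invertible. The set $Q$ contains $tf+1$ and is stable under $q\mapsto q-\lambda f$. Over $Q$, the scheme $D_{n+1}$ maps into $\{f\neq0\}$. Hence $h_{n+1}|_Q$ lifts to some $\tilde h\in\F(Q)$. The elements $\tilde h(q-\lambda f)$ and $\tilde h(q)$ of $\F(Q\times\A^1)$ agree at $\lambda=0$. They are equal because $\F$ is homotopy invariant.

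Now put $p=f$ in \eqref{add} and $q=tf$ in \eqref{trans}. We obtain $a(\lambda)=h_{n+1}(tf)-h_n(f)$, and the right side is pulled back from $V$.
\end{proof}

\begin{theorem}\label{ZarNis}
The map $\F_{\Zar}\to\F_{\Nis}$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{sheafify} and Proposition \ref{sheafHI}, the presheaf kernel and cokernel of $\F\to\G$ are homotopy invariant and have weak transfers. Both vanish at the generic points of every smooth scheme. By Corollary \ref{inj}(1) their Zariski sheafifications are zero.
\end{proof}

\section{Homotopy invariance of cohomology}\label{cohomology}

Coefficients are in $\G$ unless indicated. We will prove the following two statements together, the first for every $d\geq0$ and the second for every essentially smooth scheme $B$.
\begin{enumerate}
\item[(L$_d$)] $H^n(X)=0$ for all $n>0$ and all essentially smooth local schemes $X$ of dimension at most $d$.
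\item[(P)] For all $n$, every class in the image of $H^n(\PP^1_B)\to H^n(\A^1_B)$ is pulled back from $B$.
\end{enumerate}
The local schemes in (L$_d$) are not assumed henselian.

\subsection{Finite supports over a henselian base}

\begin{lemma}\label{supports}
Let $S$ be an essentially smooth henselian local scheme. Let $Z\subset\A^1_S$ be closed and finite over $S$, and let $\beta\in H^n_Z(\A^1_S)$.
\begin{enumerate}
\item If $n=1$, then $\beta$ maps to zero in $H^1(\A^1_S)$.
\item If $n\geq2$ and \textup{(L$_{\dim S}$)} holds, then $\beta$ maps to zero in $H^n_{Z'}(\A^1_S)$ for some closed $Z'\supset Z$ which is finite over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $Z$ to the zero scheme of a monic polynomial, and treat its connected components separately. Then $Z$ is a Cartier divisor and a henselian local scheme. Let $z$ be its closed point.

The image of $\beta$ in $H^n(\A^1_S)$ vanishes on the henselization at $z$. So it vanishes on some affine \'etale $e:Y\to\A^1_S$ having a point $y$ over $z$ with the same residue field. Since $Z$ is henselian, it lifts to a closed subscheme of $Y$ through $y$, and every open neighborhood of $y$ contains this lift. Shrinking $Y$ about $y$, we may assume that $Y$ is an \'etale neighborhood of $Z$ (Lemma \ref{nbhd}), that $Z$ is principal on $Y$, and that the closed fiber of $Y\to S$ is irreducible. By excision and the exact sequence of cohomology with supports,
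\[
\beta=\partial\gamma\ \text{ in }H^n_Z(\A^1_S)=H^n_Z(Y),\qquad\text{for some }\gamma\in H^{n-1}(Y-Z).
\]

(1) Here $\gamma\in\G(Y-Z)$. The data $Z$, $Y$, $\gamma$ descend from $S$ to an irreducible affine $V\in\Sm$, which we may take to have trivial cotangent bundle. Theorem \ref{parts}(1) applies to $\G$, by Lemma \ref{sheafify} and Proposition \ref{sheafHI}. Pulling its conclusion back to $S$ and shrinking $Y$, we get $\gamma=e^*\gamma^-+\gamma^+$ with $\gamma^-\in\G(\A^1_S-Z)$ and $\gamma^+\in\G(Y)$. Thus $\beta=\partial\gamma^-$, which maps to zero in $H^1(\A^1_S)$.

(2) Let $\xi$ be the generic point of the closed fiber of $Y$. It lies in $Y-Z$, and $\dim Y_\xi=\dim S$. Since $n-1>0$, the class $\gamma$ vanishes on $Y_\xi$. Hence it vanishes on $Y-Z'$ for some closed subscheme $Z'\supset Z$ of $Y$ not containing $\xi$.

The point $y$ is isolated in the closed fiber of $Z'$. As $S$ is henselian, $\spec\OO_{Z',y}$ is finite over $S$ and is open and closed in $Z'$ \cite[18.5.11]{EGA}. Shrinking $Y$ about $y$, we may thus assume that $Z'$ is local and finite over $S$. Then $Z'\to\A^1_S$ is finite and unramified. The only closed point of its image is $z$, and its fiber over $z$ is the reduced point $y\cong z$. By Nakayama's lemma it is a closed immersion.

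Shrinking once more, we may assume by Lemma \ref{nbhd} that $Y$ is an \'etale neighborhood of $Z'$. The image of $\beta$ in $H^n_{Z'}(\A^1_S)=H^n_{Z'}(Y)$ is then $\partial(\gamma|_{Y-Z'})=0$.
\end{proof}

\subsection{From local schemes to the projective line}

\begin{proposition}\label{line}
If \textup{(L$_d$)} holds, then every essentially smooth scheme $B$ of dimension at most $d$ satisfies \textup{(P)}.
\end{proposition}

\begin{proof}
Let $j:\A^1_B\to\PP^1_B$ be the inclusion and $p:\PP^1_B\to B$ the projection. On the small Nisnevich site of $\PP^1_B$, put $\overline\G=j_*j^*\G$, with $j_*$ underived. Restriction to $\A^1_B$ factors as
\[
H^n(\PP^1_B,\G)\longrightarrow H^n(\PP^1_B,\overline\G)\longrightarrow H^n(\A^1_B,\G).
\]
So it suffices to show that pullback identifies the middle group with $H^n(B,\G)$. We have $p_*\overline\G=\G$ by homotopy invariance. By the Leray spectral sequence, it remains to show that $R^np_*\overline\G=0$ for $n>0$. Passing to stalks, we must prove that $H^n(\PP^1_S,\overline\G)=0$ for $n>0$ and $S$ essentially smooth and henselian local of dimension at most $d$.

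The kernel and cokernel of $\G\to\overline\G$ are supported on the henselian local scheme $\infty_S$, so they have no higher cohomology. Hence every class in $H^n(\PP^1_S,\overline\G)$ is the image of some $\alpha\in H^n(\PP^1_S,\G)$.

By (L$_d$), the class $\alpha$ vanishes on an open neighborhood of the generic point of the closed fiber. The complement $Z$ of this neighborhood is proper over $S$ with finite closed fiber, hence finite over $S$. Thus $\alpha$ comes from a class with support in $Z$. Choose $c\in k$ outside the closed fiber of $Z$. Then $Z$ lies in $\PP^1_S-c_S$, which is isomorphic to $\A^1_S$, and we apply Lemma \ref{supports} to this affine line.

If $n\geq2$, the class with support in $Z$ dies in $H^n_{Z'}(\PP^1_S-c_S)=H^n_{Z'}(\PP^1_S)$ for some $Z'$ finite over $S$. So $\alpha=0$.

If $n=1$, the lemma shows that $\alpha$ vanishes on $\PP^1_S-c_S$. So $\alpha$ comes from a class with support in $c_S$. A second application of the lemma, now to the standard affine line, shows that $\alpha$ vanishes on $\A^1_S$. The Leray spectral sequence of $j$ shows that $H^1(\PP^1_S,\overline\G)\to H^1(\A^1_S,\G)$ is injective. Hence $\alpha$ maps to zero in $H^1(\PP^1_S,\overline\G)$.
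\end{proof}

\subsection{From the projective line to local schemes}

\begin{proposition}\label{efface}
Let $X,T\in\Sm$, with $X$ irreducible with generic point $\eta$, and let $x\in X$. Suppose that $S\times T$ satisfies \textup{(P)} for every essentially smooth local scheme $S$ with $\dim S<\dim X_x$. Then $H^n(X_x\times T)\to H^n(\eta\times T)$ is injective for all $n$.
\end{proposition}

\begin{proof}
After shrinking $X$ to an affine neighborhood of $x$, a given class in the kernel comes from some $\beta\in H^n_{Z\times T}(X\times T)$, where $Z$ is a principal divisor. If $x\notin Z$ the class is zero. Otherwise choose $e:X\to\A^1_V$, $c$ and $v$ as in Lemma \ref{gabber}. Since $Z$ is finite over $V$, it is closed in $\PP^1_V$. Excision identifies $\beta$ with an element of $H^n_{Z\times T}(\PP^1_V\times T)$.

Put $B=V_v\times T$, and let $\alpha$ be the image of this element in $H^n(\A^1_B)$. The class $\alpha$ extends to $\PP^1_B$, and $\dim V_v<\dim X_x$. So $\alpha$ is pulled back from $B$, by (P). It vanishes on the section $c_B$, which misses $Z\times T$. Therefore $\alpha=0$. The given class is the pullback of $\alpha$ along $X_x\times T\to\A^1_B$.
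\end{proof}

\begin{theorem}\label{main}
For all $X\in\Sm$ and $n\geq0$, the maps
\[
H^n_{\Zar}(X,\F_{\Zar})\longrightarrow H^n(X,\G)\longrightarrow H^n(X\times\A^1,\G)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
Statement (L$_0$) holds because fields are henselian. Assume (L$_d$). Proposition \ref{line} and Proposition \ref{efface} with $T=\spec k$ show that the local schemes $X_x$ of dimension at most $d+1$ have no higher cohomology. Every essentially smooth local scheme is a limit of schemes $X_x$ of the same dimension, so (L$_{d+1}$) follows. Thus (L$_d$) holds for all $d$, and by Proposition \ref{line}, (P) holds for all $B$.

Now let $T$ be $\spec k$ or $\A^1$, and assume, as we may, that $X$ is irreducible with generic point $\eta$. Then $H^n(\eta\times T)=0$ for $n>0$. The only case not covered by cohomological dimension is $H^1(\A^1_\eta)$. A class in this group vanishes generically, so it has finite support, and it is zero by Lemma \ref{supports}(1). Proposition \ref{efface} now gives
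\[
H^n(X_x\times T)=0\qquad\text{for all $x\in X$ and $n>0$.}
\]

These groups are the stalks of $R^n\pi_*\G$, where $\pi:(X\times T)_{\Nis}\to X_{\Zar}$ is the morphism of sites induced by the projection. Moreover $\pi_*\G=\F_{\Zar}$, by Proposition \ref{sheafHI} and Theorem \ref{ZarNis}. Hence $H^n_{\Zar}(X,\F_{\Zar})\to H^n(X\times T,\G)$ is an isomorphism for both choices of $T$, which proves the theorem.
\end{proof}

\begin{remark}
Transfers enter the Nisnevich part of this section only through the homotopy invariance of $\G$ and Lemma \ref{supports}(1). Both hold for any abelian Nisnevich sheaf whose $H^0$ and $H^1$ are homotopy invariant, since then $H^1(\A^1_S)=H^1(S)=0$. So this section also proves Morel's theorem \cite[Thm.~5.46]{Morel} over any infinite field.
\end{remark}

\appendix

\section{Neighborhoods and normal bundles}

We record two elementary facts used above. The second is the affine case of \cite[Lemma A.1]{Ross}.

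\begin{lemma}\label{nbhd}
Let $e:Y\to X$ be a morphism of finite type between noetherian schemes, with $Y$ affine. Let $Z\subset Y$ be a closed subscheme such that $e$ is \'etale along $Z$ and $e|_Z$ is a closed immersion. Then some affine open neighborhood of $Z$ in $Y$ is an \'etale neighborhood of $e(Z)$.
\end{lemma}

\begin{proof}
Let $Y'$ be the \'etale locus of $e$. The map $Z\to Y'\times_Xe(Z)$ is a section of an \'etale morphism, hence an open immersion. Removing its complement from $Y'$ gives an open $Y''\supset Z$ which is an \'etale neighborhood of $e(Z)$. The ideals of $Z$ and $Y-Y''$ are comaximal, so some $h\in\OO(Y)$ equals $1$ on the former and $0$ on the latter. Take $Y[1/h]$.
\end{proof}

\begin{lemma}\label{normal}
Let $X\to Y$ be a morphism of equidimensional affine schemes in $\Sm$, with $\Omega^1_{X/k}$ and $\Omega^1_{Y/k}$ trivial. Then it has an $N$-trivial embedding.
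\end{lemma}

\begin{proof}
Choose a closed $Y$-embedding $X\hookrightarrow Y\times\A^r$, with conormal bundle $\mathcal C$. The conormal sequence splits because $X$ is affine, so $\mathcal C\oplus\OO_X^{\dim X}$ is trivial. This is the conormal bundle of the embedding obtained by appending $\dim X$ zero coordinates.
\end{proof}

\end{document}
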